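\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\parag}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{newopen}{Open problem}

\title{Sharp thresholds for the characterization of constant functions through nonlocal functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Brezis asked for which weights $\omega$ the finiteness of a double integral of $\omega$, evaluated at the difference quotients of $u$, forces $u$ to be constant. R.~Ignat showed that the divergence of $\int_1^\infty\omega(\mu)\mu^{-2}\,d\mu$ is necessary.

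We prove that this condition is also sufficient for all locally integrable functions, with no boundedness or differentiability assumption. Integrability is the exact threshold, because every non-integrable distribution function dominates that of a counterexample. We also characterize the monotone lower bounds on $\omega$ that make Ignat's condition sufficient for all measurable functions. The critical growth is $\sqrt\mu$.

These results settle the five open problems posed by M.~Gobbino and N.~Picenni.

\medskip
\noindent\textbf{Mathematics Subject Classification (MSC2020):} 26A30, 26A45, 28A75, 46E35.
\end{abstract}

\section{Introduction}

Let $\W$ be the set of continuous functions $\omega:[0,+\infty)\to[0,+\infty)$ that vanish at $0$ and nowhere else. Given an open set $\Omega\subseteq\re^d$ and a measurable function $u:\Omega\to\re$, we study the functional
\[
\F_\omega(u,\Omega):=\iint_{\Omega\times\Omega}\omega\left(\frac{|u(y)-u(x)|}{|y-x|}\right)\frac{dx\,dy}{|y-x|^d}.
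\]
We use the same notation for any nonnegative Borel weight. When $\Omega$ is connected and $\omega(\mu)=\mu^p$ with $p\ge1$, H.~Brezis~\cite{B} proved, building on~\cite{BBM}, that
\begin{equation}\label{impl}
\F_\omega(u,\Omega)<+\infty\quad\Longrightarrow\quad u\text{ is essentially constant in }\Omega .
\end{equation}
He also raised the problem of finding the other weights with this property.

\parag{Previous literature}

R.~Ignat~\cite{I} proved that (\ref{impl}) holds for every $\omega\in\W$ if $u\in W^{1,1}(\Omega)$, and for every measurable $u$ if $\liminf_{\mu\to+\infty}\omega(\mu)/\mu>0$. By testing with a Heaviside function he found the necessary condition
\begin{equation}\label{int}
\int_1^{+\infty}\frac{\omega(\mu)}{\mu^2}\,d\mu=+\infty,
\end{equation}
and he asked whether it is sufficient.

To our knowledge, the best results on this question are those of M.~Gobbino and N.~Picenni~\cite{GP} (we quote the numbering of the arXiv version).
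\begin{itemize}
\item (Negative answer, \cite[Theorem~1.1]{GP}). Condition (\ref{int}) is not sufficient for measurable functions. In their example $u$ belongs to no $L^\alpha$ with $\alpha>0$, and $\omega$ is bounded from below by every power of $\log\mu$ at infinity, but by no positive power of $\mu$.
\item (Positive answers, \cite[Theorem~1.3 and Corollaries~1.4--1.6]{GP}). Condition (\ref{int}) is sufficient if $u$ is bounded and approximately differentiable almost everywhere, or if $u\in BV$, or if $u$ is bounded and $\liminf_{\mu\to+\infty}\omega(\mu)>0$, or if $\omega$ is nondecreasing.
\end{itemize}
For a general weight the question was left open in $L^1$, in $L^\infty$, and even for H\"older continuous functions. Later work has extended the case of powers to metric spaces~\cite{HK}, and has studied the superlevel sets of difference quotients~\cite{BSVY,P}. It does not cover oscillating weights.

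\parag{Our results}

We write $|E|$ for the Lebesgue measure of $E$. Our first result shows that no bound on the size of $u$ can make (\ref{int}) sufficient, unless it implies integrability.

\begin{thm}[Counterexamples with any non-integrable tail]\label{thm:tail}
Let $\eta:(0,+\infty)\to(0,+\infty)$ be nonincreasing, with $\int_1^{+\infty}\eta(M)\,dM=+\infty$.

Then there exist $\omega\in\W$ satisfying (\ref{int}) and a measurable function $u:(0,1)\to\re$, not essentially constant, such that $\F_\omega(u,(0,1))<+\infty$ and
\[
|\{|u|>M\}|\le\eta(M)\qquad\forall M>0 .
\]
The function $u$ takes countably many values, and so its approximate derivative vanishes almost everywhere.
\end{thm}

In particular, there are counterexamples in weak $L^1$, and hence in $L^\alpha$ for all $\alpha<1$. This answers \cite[Open problems~2 and~3]{GP} in the negative.

Our second and main result is that local integrability is enough. It comes with the optimal rate of divergence. Let $|Du|(\Omega)\in[0,+\infty]$ denote the total variation, and let $C_d:=\int_{S^{d-1}}|v_1|\,dv$, so that $C_1=2$.

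\begin{thm}[Locally integrable functions]\label{thm:L1}
Let $\omega\in\W$ satisfy (\ref{int}), let $\Omega\subseteq\re^d$ be open, and let $u\in L^1_\loc(\Omega)$. Then
\begin{equation}\label{rate}
\liminf_{\Lambda\to+\infty}\left(\int_1^\Lambda\frac{\omega(\mu)}{\mu^2}\,d\mu\right)^{-1}\F_{\omega\one_{[0,\Lambda]}}(u,\Omega)\ge C_d\,|Du|(\Omega).
\end{equation}
In particular, if $\Omega$ is connected, then (\ref{impl}) holds.
\end{thm}

The Heaviside function on $(-1,1)$ gives equality in (\ref{rate}). Together with Ignat's necessary condition, the two theorems yield the following dichotomy. For the second statement, apply Theorem~\ref{thm:tail} with $\eta(M)=|\{|f|>M\}|$, where $f\notin L^1$.

\begin{cor}[The exact class]
\begin{enumerate}
\item A weight $\omega\in\W$ satisfies (\ref{impl}) for all connected open sets $\Omega$ and all $u\in L^1_\loc(\Omega)$ if and only if it satisfies (\ref{int}).
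\item Let $X$ be a set of measurable functions on $(0,1)$ that contains $u$ whenever it contains some $f$ with $|\{|u|>M\}|\le|\{|f|>M\}|$ for all $M>0$. Then (\ref{impl}) holds for all $u\in X$ and all $\omega\in\W$ satisfying (\ref{int}) if and only if $X\subseteq L^1((0,1))$.
\end{enumerate}
\end{cor}

Our third result assumes nothing on $u$, and identifies the growth of $\omega$ that is needed in exchange.

\begin{thm}[The exact growth condition]\label{thm:growth}
Let $\sigma:[0,+\infty)\to[0,+\infty)$ be continuous and nondecreasing, with $\sigma(0)=0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every $\omega\in\W$ that satisfies (\ref{int}) and $\omega\ge\sigma$, implication (\ref{impl}) holds for all connected open sets and all measurable functions.
\item[(b)] $\displaystyle\liminf_{k\to+\infty}\int_k^{+\infty}\min\Big\{\frac1k,\frac k\mu\Big\}\frac{\sigma(\mu)}{\mu}\,d\mu>0$, where the value $+\infty$ is allowed.
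\end{enumerate}
When (b) fails, there is a counterexample on $(0,1)$ that belongs to $L^\alpha$ for every $\alpha\in(0,1)$.
\end{thm}

For $\sigma(\mu)=\mu^\theta$ with $\theta\in(0,1)$, the integral in (b) is comparable to $k^{2\theta-1}$. Hence (\ref{int}) is sufficient for all measurable functions as soon as
\[
\liminf_{\mu\to+\infty}\frac{\omega(\mu)}{\sqrt\mu}>0
\]
(take $\sigma(\mu)=c(\sqrt\mu-1)_+$ with $c$ small), while no lower bound $\sigma(\mu)=o(\sqrt\mu)$ is enough. This answers \cite[Open problem~1]{GP}, where we read the limit as taken at infinity, in accordance with the discussion that precedes it. Theorem~\ref{thm:growth} contains both Ignat's result for linear growth and the monotone case of~\cite{GP}, which corresponds to $\sigma=\omega$.

The two remaining problems of~\cite{GP} are solved in Section~\ref{sec:core}. We do not obtain a necessary and sufficient condition on a single weight in the class of all measurable functions (see Section~\ref{sec:open}). Table~\ref{table} summarizes the situation.

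\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
 & no lower bound & $\omega\gtrsim\mu^\theta$, $0<\theta<1/2$ & $\omega\gtrsim\sqrt\mu$\\
\hline\hline
measurable & No \cite{GP} & No (Thm.~\ref{thm:growth}) & Yes (Thm.~\ref{thm:growth})\\
\hline
$L^\alpha$, $\alpha<1$ & No (Thm.~\ref{thm:tail}) & No (Thm.~\ref{thm:growth}) & Yes (Thm.~\ref{thm:growth})\\
\hline
weak $L^1$ & No (Thm.~\ref{thm:tail}) & open & Yes (Thm.~\ref{thm:growth})\\
\hline
$L^1_\loc$ & Yes (Thm.~\ref{thm:L1}) & Yes (Thm.~\ref{thm:L1}) & Yes (Thm.~\ref{thm:L1})\\
\hline
\end{tabular}
\caption{Sufficiency of (\ref{int}). Rows are assumptions on $u$, and columns are lower bounds on $\omega$ at infinity.}\label{table}
\end{table}

\parag{Overview of the technique}

From~\cite{GP} we take the reduction to dimension one, and the idea that the pairs with difference quotient $\mu$ measure the non-injectivity of the map $x\mapsto x-u(x)/\mu$. There the non-injectivity is quantified by a $C^1$ approximation, which requires approximate differentiability. We count instead the pairs of points of the graph of $u$ in a thin strip, and we average over the position and the slope of the strip. This kind of averaging goes back to Kaufman's proof of the projection theorem~\cite{K}; see~\cite{CT} for the relation between projections and energies restricted to cones. Our resulting estimate involves a test function, whose first-order expansion as $\mu\to\infty$ produces the distributional derivative of $u$. This expansion is the only place where integrability is used.

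For Theorem~\ref{thm:tail} we modify a step function so that both maps $x\mapsto x\pm tu(x)$ become almost injective for one small $t$. The modification cancels the local averages of $u$ by means of tall thin teeth. It has a fixed cost in $L^1$, but this cost can be spread over arbitrarily many different heights. Then we place a peak of $\omega$ at $1/t$, and we iterate.

For Theorem~\ref{thm:growth} we prove a Sobolev-type embedding into $L^1$, and we apply Theorem~\ref{thm:L1}. The embedding combines a Lipschitz truncation in the spirit of~\cite{L} with a level set estimate like that of~\cite{SV}. The converse is a variant of the Cantor-type construction of~\cite{GP}.

\parag{Structure of the paper}

Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:prelim} the notation and two lemmas. The main estimate is proved in Section~\ref{sec:core}, and the positive results in Section~\ref{sec:proofs}. Section~\ref{sec:open} lists what remains open.

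\section{The counterexamples}\label{sec:counter}

For a function of one variable we set $Ru(x,y):=(u(y)-u(x))/(y-x)$. In this section $\F_\omega(u)$ stands for $\F_\omega(u,(0,1))$. A \emph{step function} is a function that is constant on each interval of a finite partition into intervals of the form $[\alpha,\beta)$.

\subsection{Proof of Theorem~\ref{thm:tail}}

\parag{Preliminaries -- The overlap}

Let $u$ be a step function that takes the distinct values $c_i$ on the sets $A_i$. We call \emph{overlap} the continuous function
\[
O_u(t):=\sum_{i<j}\big|(A_i+tc_i)\cap(A_j+tc_j)\big|,\qquad t\in\re .
\]
It vanishes when $x\mapsto x+tu(x)$ is injective. If this map is at most two-to-one, then $O_u(t)$ is the measure of the set of points covered twice. The change of variable $y=x+t(c_i-c_j)$ in $A_i\times A_j$, followed by $\mu=1/|t|$, shows that
\begin{equation}\label{overlap}
\F_\psi(u)=2\int_0^{+\infty}\psi(\mu)\big(O_u(1/\mu)+O_u(-1/\mu)\big)\frac{d\mu}{\mu}
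\end{equation}
for every step function on $[0,1)$ and every weight $\psi$ with $\psi(0)=0$. In particular, $\F_\psi(u)$ is finite if $\psi\in C_c((0,+\infty))$.

\parag{The building block}

\begin{lemma}\label{lem:block}
Let $I=[\alpha,\beta)$, let $c>0$ and $K\ge2c$, and let $m$ be a positive integer. For every small enough $t>0$ there is a step function $w$ on $I$ with the following properties.
\begin{enumerate}
\item[(i)] All values of $w$ have the form $jc/m$ or $-K-jc/m$, with $j\in\{0,\dots,m\}$.
\item[(ii)] We have $w\in\{c,-K-c\}$ outside a set of measure at most $(2m+2)(K+2c)t$.
\item[(iii)] We have $|\{w<0\}|\le c|I|/K$.
\item[(iv)] Both maps $x\mapsto x\pm tw(x)$ send $I$ into $I$, and $O_w(t)+O_w(-t)\le2ct/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $P:=Kt$. Given an integer $n\ge2m+2$, define
\[
a_j:=\frac{ct}{m}\big(\min\{j-1,\,m,\,n-j\}\big)_+,\qquad x_0:=\alpha,\qquad x_{j+1}:=x_j+P+2a_j .
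\]
We take the largest $n$ for which $x_{n+1}\le\beta$, which exists if $t$ is small. Increasing $n$ by one increases $x_{n+1}$ by $P+2ct$, so that $\beta-x_{n+1}<P+2ct$. We set $w:=0$ on $[x_{n+1},\beta)$, and for $0\le j\le n$ we set
\[
w:=-\frac{P+a_j}{t}\ \text{ on }[x_j,x_j+a_j),\qquad w:=\frac{a_j}{t}\ \text{ on }[x_j+a_j,x_{j+1}).
\]
We call these two intervals the \emph{tooth} and the \emph{body} of the cell $[x_j,x_{j+1})$.

Property (i) is clear. Property (ii) holds because $a_j=ct$ in all but $2m+1$ cells. Property (iii) holds because each tooth fills a fraction at most $c/K$ of its cell.

The map $x-tw(x)$ exchanges the tooth and the body inside each cell. It is therefore a bijection of $I$, and $O_w(-t)=0$.

The map $x+tw(x)$ sends the tooth of cell $j$ onto $[x_j-P-a_j,\,x_j-P)$, and the body of cell $j-1$ onto $[x_j-P,\,x_j+a_{j-1})$. These two images are disjoint, and their union is
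\[
T_j:=[x_j-P-a_j,\ x_j+a_{j-1}),\qquad 1\le j\le n+1 .
\]
Since $a_0=a_{n+1}=0$, this accounts for all teeth and bodies. The right endpoint of $T_j$ minus the left endpoint of $T_{j+1}$ equals
\[
a_{j-1}-2a_j+a_{j+1}.
\]
This number is $ct/m$ for $j=1$ and $j=n$, and it is nonpositive for $1<j<n$. Moreover $T_1=[x_0,x_1)$ and $T_{n+1}=[x_n,x_{n+1})$ have length $P>ct/m$. Hence all the $T_j$ are contained in $[x_0,x_{n+1})$, and the only nonempty intersections are $T_1\cap T_2$ and $T_n\cap T_{n+1}$. It follows that $O_w(t)=2ct/m$.
\end{proof}

\parag{The inductive step}

We may assume that $\eta$ tends to $0$ at infinity. Indeed, we can replace it with $\min\{\eta(M),1/M\}$, whose integral still diverges: either this minimum coincides eventually with $\eta$, or it is at least $1/M$ on $(M/2,M)$ for arbitrarily large $M$.

Set $d_i:=\eta(2^{i+1})-\eta(2^{i+2})\ge0$. Then $\sum_{i\ge j}d_i=\eta(2^{j+1})$, and therefore
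\begin{equation}\label{di}
2\sum_{i\ge0}2^id_i\ge\sum_{j\ge0}2^j\eta(2^{j+1})=+\infty .
\end{equation}

\begin{prop}\label{prop:step}
Let $u$ be a nonzero step function on $[0,1)$, let $\ep>0$, and let $\Lambda\ge1$. Then there exist $t\in(0,1/\Lambda)$ and a step function $\tilde u$ such that
\begin{enumerate}
\item[(1)] $|\{\tilde u\ne u\}|\le\ep$;
\item[(2)] $|\{|\tilde u|>M\}|\le|\{|u|>M\}|+\ep\eta(M)$ for every $M>0$;
\item[(3)] $O_{\tilde u}(t)+O_{\tilde u}(-t)\le\ep t$;
\item[(4)] $\F_\psi(\tilde u)\le\F_\psi(u)+\ep\sup\psi$ for every weight $\psi$ that vanishes at $0$ and on $(\Lambda,+\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B:=\max|u|$, and choose $i_0$ with $2^{i_0}>\max\{2B,\,B+\Lambda,\,2B/\ep\}$. By (\ref{di}) we can partition $\{u\ne0\}$ into finitely many intervals $I_i$, labelled by \emph{distinct} integers $i\ge i_0$, in such a way that $u$ is a constant $c_i$ on $I_i$ and
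\[
|I_i|\le\ep\,2^id_i/B .
\]
Next we fix $m$ with $\sum_i2|c_i|/m\le\ep$. For $t$ small, let $w_i$ be the function given by Lemma~\ref{lem:block} on $I_i$, with $c=|c_i|$ and $K=2^i$. We set $\tilde u:=\operatorname{sign}(c_i)\,w_i$ on $I_i$, and $\tilde u:=0$ on $\{u=0\}$. Let $X$ be the union of the exceptional sets in (ii). Then $|X|=O(t)$ as $t\to0^+$.

The teeth in $I_i$ have total measure at most $B|I_i|/2^i$. Hence all the teeth together have measure at most $\ep/2$, and (1) holds for $t$ small.

Outside the teeth we have $|\tilde u|\le|u|$. The teeth in $I_i$ have total measure at most $\ep d_i$, and on them $|\tilde u|\le2^{i+1}$. Since $\sum_{i:\,2^{i+1}>M}d_i\le\eta(M)$, we obtain (2).

Property (3) follows from (iv), because the maps $x\pm t\tilde u(x)$ send each $I_i$ into itself and are the identity on $\{u=0\}$.

To prove (4), consider a pair $(x,y)$ with $\tilde u(x)\ne u(x)$, and suppose that $x,y\notin X$. Then $x$ lies in a tooth of some $I_i$, and $|\tilde u(x)|=2^i+|c_i|$. If $y$ lies in a tooth of the same $I_i$, then $\tilde u(y)=\tilde u(x)$. Otherwise $|\tilde u(y)-\tilde u(x)|\ge2^{i_0}-B>\Lambda$. In both cases $\psi(|R\tilde u(x,y)|)=0$.

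So the integrand can increase only at pairs with a point in $X$. By (i), the values of $\tilde u$ lie in a finite set that does not depend on $t$. Let $\gamma>0$ be the least distance between two elements of this set. If $0<|R\tilde u(x,y)|\le\Lambda$, then $|y-x|\ge\gamma/\Lambda$. Thus the pairs with a point in $X$ contribute at most $2|X|\Lambda\gamma^{-1}\sup\psi$, and (4) holds for $t$ small.
\end{proof}

\parag{Conclusion}

Let $m_0:=\min\{\eta(1),1\}/2$, $u_0:=\one_{[0,m_0)}$ and $\omega_0:=0$. Suppose that a step function $u_{n-1}$ and a nonnegative weight $\omega_{n-1}\in C_c((0,+\infty))$ have been defined. Choose $\Lambda_n\ge n$ such that $\omega_{n-1}$ vanishes beyond $\Lambda_n$, and set
\[
\ep_n:=\frac{m_0\,2^{-n-2}}{1+\sup\omega_{n-1}} .
\]
Let $t_n$ and $u_n$ be given by Proposition~\ref{prop:step}, applied to $u_{n-1}$, $\ep_n$ and $\Lambda_n$.

By (3) and the continuity of the overlap, the inequality
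\[
\mu\big(O_{u_n}(1/\mu)+O_{u_n}(-1/\mu)\big)\le2\ep_n
\]
holds in a neighborhood of $1/t_n$ contained in $(n,+\infty)$. Let $\psi_n\ge0$ be continuous and compactly supported in this neighborhood, with $\int\psi_n(\mu)\mu^{-2}d\mu=1$. From (\ref{overlap}) we get $\F_{\psi_n}(u_n)\le4\ep_n\le2^{-n}$.

We also choose $\chi_n\in C_c((0,+\infty))$, positive on $[1/n,n]$, with $0\le\chi_n\le2^{-n}$ and $\F_{\chi_n}(u_n)\le2^{-n}$. We set $\omega_n:=\omega_{n-1}+\psi_n+\chi_n$. By (4),
\[
\F_{\omega_n}(u_n)\le\F_{\omega_{n-1}}(u_{n-1})+3\cdot2^{-n},
\]
and hence $\F_{\omega_n}(u_n)\le3$ for every $n$.

The weights $\omega_n$ converge locally uniformly on $[0,+\infty)$ to some $\omega\in\W$ that satisfies (\ref{int}). By (1), for almost every $x$ the sequence $u_n(x)$ is eventually constant. Let $u(x)$ be its limit, and let $u:=0$ on the remaining null set. Then $u$ takes countably many values, and Fatou's lemma gives $\F_\omega(u)\le3$.

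Since $|\{u\ne u_0\}|\le m_0/4$, the function $u$ takes both values $0$ and $1$ on sets of positive measure. Finally $|\{|u_0|>M\}|\le\eta(M)/2$, and so (2) yields $|\{|u|>M\}|\le\eta(M)$. \qed

\subsection{Necessity of the growth condition in Theorem~\ref{thm:growth}}

For $k\ge0$ and $a>0$ we set
\begin{equation}\label{Phi}
\Phi(k,a):=\int_0^1\sigma\Big(\frac kh\Big)\min\{a,h\}\,\frac{dh}{h}.
\end{equation}
The substitution $\mu=k/h$ shows that the integral in (b) is $\Phi(k,1/k)$.

Assume that (b) fails. Adding $\min\{\mu,1\}$ to $\sigma$ increases $\Phi(k,1/k)$ by $(1+\log k)/k$, so we may assume that $\sigma\in\W$. Since $\Phi(k,1/k)$ is finite for some $k$, we have $\int_1^\infty\sigma(\mu)\mu^{-2}d\mu<+\infty$. Hence $u_0:=\one_{[1/2,1)}$ satisfies $\F_\sigma(u_0)<+\infty$. We set $k_0:=1$.

Suppose that $u_{n-1}$ is a step function with values in $[0,B]$, where $B:=k_{n-1}$, and with $p$ jump points. For $k\ge2B$ large, let $E_n$ be the union of the half-open intervals of length $4B/k$ centered at these points. We set $u_n:=k$ on $E_n$ and $u_n:=u_{n-1}$ elsewhere. There are three kinds of pairs.
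\begin{itemize}
\item If $x,y\in E_n$, then $Ru_n(x,y)=0$.
\item If exactly one point is in $E_n$, then $k/2\le|Ru_n(x,y)|\le k/|y-x|$.
\item If $x,y\notin E_n$, then $Ru_n(x,y)=Ru_{n-1}(x,y)$. If this quotient is not zero, the two points are separated by one of the intervals of $E_n$, so that $|Ru_n(x,y)|\le k/4$.
\end{itemize}
It follows that $|Ru_n|$ avoids the interval $(k/4,k/2)$, and that
\[
\F_\sigma(u_n)-\F_\sigma(u_{n-1})\le4p\,\Phi(k,4B/k)\le16pB\,\Phi(k,1/k).
\]
Since (b) fails, we can choose $k=k_n$ so that the last term is at most $2^{-n}$, and also $k_n^{1-1/n}|E_n|\le2^{-n-2}$.

By induction, $|Ru_n|$ avoids $(k_j/4,k_j/2)$ for all $1\le j\le n$. For almost every $x$ the sequence $u_n(x)$ is eventually constant. Its limit $u$ is not essentially constant, because $\sum|E_n|\le1/4$. It belongs to $L^\alpha$ for all $\alpha<1$, because $\sum k_n^\alpha|E_n|<+\infty$. By Fatou's lemma, $\F_\sigma(u)<+\infty$.

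Finally, choose $\psi_n\ge0$ in $C_c((k_n/4,k_n/2))$ with $\int\psi_n(\mu)\mu^{-2}d\mu=1$, and set $\omega:=\sigma+\sum_n\psi_n$. This weight belongs to $\W$ and satisfies (\ref{int}), and $\F_\omega(u)=\F_\sigma(u)<+\infty$. \qed

\section{Preliminaries}\label{sec:prelim}

Given a measurable function $\varphi$ on a measurable set $A\subseteq\re$, we consider the Borel measure
\[
\nu_\varphi(E):=\iint_{\{(x,y)\in A^2:\ x<y,\ R\varphi(x,y)\in E\}}\frac{dx\,dy}{y-x},\qquad E\subseteq\re .
\]
In dimension one we have $\F_\omega(u,A)=2\int\omega(|\mu|)\,d\nu_u(\mu)$. We call $u$ \emph{tame} if $\nu_u$ is finite on the compact subsets of $\re\setminus\{0\}$. If $\omega\in\W$ and $u$ is not tame, then $\F_{\omega\one_{[0,\Lambda]}}(u,A)=+\infty$ for all large $\Lambda$.

The first lemma says that a set of measure larger than $\ell$ contains many pairs at distance larger than $\ell$. For a bounded measurable set $S\subseteq\re$ we write
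\[
P(S;a,b):=|\{(x,y)\in S^2:\ a<y-x\le b\}| .
\]

\begin{lemma}\label{lem:count}
For every $\ell>0$ and $L\ge2$,
\[
\ell\,\Big[\Big(1-\frac2L\Big)|S|-\ell\Big]\le P(S;L\ell,\infty)+L\,P(S;\ell,L\ell).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Finitely many numbers $q_i\in[0,1]$ always satisfy $\sum_iq_i-1\le\sum_{i<j}q_iq_j$. This is \cite[Lemma~3.4]{GP}; since both sides are affine in each variable, it is enough to check it when all $q_i\in\{0,1\}$.

For $s\in[0,L)$ and $i\in\mathbb Z$, let $S_i:=S\cap[s+iL,s+(i+1)L)$ and $r_i:=|S_i|$. Taking $q_i=\min\{r_i,1\}$ we find
\begin{equation}\label{count1}
|S|-1\le\sum_{i<j}r_ir_j+\sum_i(r_i-1)_+ .
\end{equation}
If $r_i>1$, then
\[
P(S_i;1,L)\ge\int_{S_i}\big(|S_i\cap(x,+\infty)|-1\big)_+dx=\frac{(r_i-1)^2}{2},
\]
and therefore
\[
r_i-1\le\frac1L+\frac L4(r_i-1)^2\le\frac{r_i}{L}+\frac L2P(S_i;1,L).
\]
So the last sum in (\ref{count1}) is at most $|S|/L+(L/2)P(S;1,L)$.

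Two points $x<y$ lie in different intervals of the partition for a fraction $\min\{1,(y-x)/L\}$ of the values of $s$. Since $P(S;0,1)\le|S|$, the average of $\sum_{i<j}r_ir_j$ over $s$ is at most
\[
P(S;L,\infty)+P(S;1,L)+|S|/L .
\]
We conclude by averaging (\ref{count1}) and using $1+L/2\le L$.
\end{proof}

The second lemma controls the oscillation of a tame function outside a small set.

\begin{lemma}\label{lem:lip}
Let $u:(0,1)\to\re$ be measurable and tame, and let $\lambda>0$. Set
\[
g_\lambda(x):=\int_{\{y\in(0,1):\ |Ru(x,y)|>\lambda\}}\frac{dy}{|y-x|},\qquad \Gamma_\lambda:=\{g_\lambda<1/2\},\qquad b(\lambda):=1-|\Gamma_\lambda| .
\]
Then $|u(x')-u(x)|\le\lambda\,b(\lambda)$ for all $x,x'\in\Gamma_\lambda$.
\end{lemma}

\begin{proof}
Let $x<x'$ be points of $\Gamma_\lambda$. The set of $y\in(x,x')$ with $|Ru(x,y)|>\lambda$ has measure at most $(x'-x)g_\lambda(x)<(x'-x)/2$, and the same holds with $x'$ in place of $x$. Some $y\in(x,x')$ lies in neither set, and so $|u(x')-u(x)|\le\lambda(x'-x)$. Thus $u$ coincides on $\Gamma_\lambda$ with a $\lambda$-Lipschitz function $f$ defined on $\re$.

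We claim that $f'=0$ almost everywhere on $\Gamma_\lambda$ (compare \cite[Theorem~5.1]{GP}). Otherwise there are a compact interval $K\subseteq\re\setminus\{0\}$ and a positive measure set of density points $x\in\Gamma_\lambda$ at which $f'(x)$ is interior to $K$. For each such $x$ the set $\{y>x:Ru(x,y)\in K\}$ has right density one at $x$, so the integral of $1/(y-x)$ over it diverges. This gives $\nu_u(K)=+\infty$, a contradiction.

It follows that $|u(x')-u(x)|\le\int_0^1|f'|\le\lambda\,b(\lambda)$.
\end{proof}

\section{Local expansions without differentiability}\label{sec:core}

We say that $\varphi:A\to\re$ is a \emph{local expansion} if, for every $\lambda\in(0,1)$,
\begin{equation}\label{exp}
\big|\{(x,y)\in A^2:\ 0<y-x\le r,\ |R\varphi(x,y)|\le\lambda\}\big|=o(r)\qquad\text{as }r\to0^+ .
\end{equation}
When $A$ is bounded, dominated convergence shows that (\ref{exp}) holds if
\begin{equation}\label{apexp}
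\operatorname*{ap\,liminf}_{h\to0^+}|R\varphi(x,x+h)|\ge1\qquad\text{for almost every }x\in A .
\end{equation}
The following theorem therefore extends \cite[Theorem~4.1]{GP}, and gives a positive answer to \cite[Open problem~4]{GP}.

\begin{thm}[Main estimate]\label{thm:core}
Let $A\subseteq\re$ be bounded and measurable, and let $\varphi:A\to\re$ be a measurable local expansion. Then for every $G\in C_c(\re)$ with $0\le G\le1$ we have
\begin{equation}\label{core}
\liminf_{\delta\to0^+}\frac{\nu_\varphi([0,\delta])}{\delta}\ge\int_AG(\varphi(x))\,dx-\int_\re G(z)\,dz .
\end{equation}
In particular, the left-hand side is at least $|A|$ minus the inner measure of $\varphi(A)$.
\end{thm}

\begin{proof}
Fix $\kappa>1$, then $\delta>0$ with $\delta+1/\kappa<1$, and then $L>2/\delta$. Set $J:=[1/L,\delta-1/L]$. For $\ep>0$, $s\in J$ and $z\in\re$ let
\[
S(s,z):=\{x\in A:\ z\le\varphi(x)-sx\le z+\ep\}.
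\]
Given $x<y$ in $A$, with $h:=y-x$, the set of parameters $(s,z)\in J\times\re$ for which both points belong to $S(s,z)$ has measure
\[
\int_J\big(\ep-h\,|R\varphi(x,y)-s|\big)_+\,ds .
\]
This quantity is at most $\ep^2/h$, and it vanishes unless $\operatorname{dist}(R\varphi(x,y),J)<\ep/h$.

If $h>L\kappa\ep$, the last condition forces $R\varphi(x,y)\in[0,\delta]$. By Tonelli's theorem,
\begin{equation}\label{far}
\int_J\int_\re P(S(s,z);L\kappa\ep,\infty)\,dz\,ds\le\ep^2\,\nu_\varphi([0,\delta]).
\end{equation}
If $\kappa\ep<h\le L\kappa\ep$, it forces $|R\varphi(x,y)|\le\delta+1/\kappa<1$. By (\ref{exp}) such pairs form a set of measure $o(\ep)$, and for each of them $\ep^2/h\le\ep$. Hence
\begin{equation}\label{mid}
\int_J\int_\re P(S(s,z);\kappa\ep,L\kappa\ep)\,dz\,ds=o(\ep^2)\qquad\text{as }\ep\to0^+ .
\end{equation}

We apply Lemma~\ref{lem:count} to $S(s,z)$ with $\ell=\kappa\ep$. Its right-hand side is nonnegative, so the inequality remains true when we multiply the left-hand side by $G(z)$. Integrating, and using (\ref{far}) and (\ref{mid}), we obtain
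\[
\int_J\int_\re G(z)\Big[\kappa\Big(1-\frac2L\Big)\frac{|S(s,z)|}{\ep}-\kappa^2\Big]dz\,ds\le\nu_\varphi([0,\delta])+o(1).
\]
Since $G$ is uniformly continuous, as $\ep\to0^+$ we have
\[
\int_\re G(z)\frac{|S(s,z)|}{\ep}\,dz=\int_A\frac1\ep\int_{\varphi(x)-sx-\ep}^{\varphi(x)-sx}G(z)\,dz\,dx\longrightarrow\int_AG(\varphi(x)-sx)\,dx
\]
uniformly in $s$. Letting first $\ep\to0^+$ and then $L\to+\infty$, we find
\[
\nu_\varphi([0,\delta])\ge\int_0^\delta\Big[\kappa\int_AG(\varphi(x)-sx)\,dx-\kappa^2\int_\re G\Big]ds .
\]
The integrand is continuous in $s$. Dividing by $\delta$, and letting $\delta\to0^+$ and then $\kappa\to1^+$, we get (\ref{core}).

For the last statement, Lusin's theorem provides a compact set $A'\subseteq A$, of measure as close to $|A|$ as we wish, on which $\varphi$ is continuous. Then $\varphi(A')$ is a compact subset of $\varphi(A)$. It remains to take $G=1$ on $\varphi(A')$, with $\int G$ close to $|\varphi(A')|$.
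\end{proof}

Theorem~\ref{thm:core} measures non-injectivity only on average over small slopes. The map $\varphi$ itself can be injective and still shrink the measure, contrary to the expectation expressed after \cite[Open problem~5]{GP}.

\begin{prop}
There is an injective Borel function $\varphi:(0,2)\to(0,1)$ such that, at every $x$, the approximate limit of $|R\varphi(x,y)|$ as $y\to x$ is $+\infty$.
\end{prop}

\begin{proof}
Let $\pi$ be the permutation of the positive integers that maps the multiples of $3$ increasingly onto the non-multiples, and vice versa. Then $\pi(m)\le m/2$ whenever $3$ divides $m$. Define $f$ on $(0,1)$ as the identity on dyadic rationals, and elsewhere by
\[
f\Big(\sum_me_m2^{-m}\Big):=\sum_me_m2^{-\pi(m)},\qquad e_m\in\{0,1\}.
\]
This is a Borel bijection of $(0,1)$.

Fix $x$ and a positive integer $q$. For $n$ large, consider the non-dyadic points $y$ with $|y-x|\le2^{-n}$ and $|Rf(x,y)|\le2^q$. There are at most three possibilities for the first $n$ binary digits of $y$, and at most three for the first $n-q$ digits of $f(y)$. The latter determine the digits of $y$ whose position is a multiple of $3$ in $(n,2n-2q]$. Hence these points form a set of measure at most $18\cdot2^{-n}\cdot2^{-(n-2q)/3}=o(2^{-n})$.

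So $\{y:|Rf(x,y)|\le2^q\}$ has density zero at $x$ for every $q$, and we can take $\varphi(x):=f(x/2)$.
\end{proof}

\section{Proofs of the positive results}\label{sec:proofs}

\subsection{Reduction to dimension one}

For $v\in S^{d-1}$ and $z\in v^\perp$, let $\Omega_{v,z}:=\{t\in\re:z+tv\in\Omega\}$ and $u_{v,z}(t):=u(z+tv)$. Polar coordinates and Tonelli's theorem give, for every weight $\psi$,
\begin{equation}\label{sliceF}
\F_\psi(u,\Omega)=\frac12\int_{S^{d-1}}\int_{v^\perp}\F_\psi(u_{v,z},\Omega_{v,z})\,dz\,dv .
\end{equation}
If $u\in L^1_\loc(\Omega)$, then almost all sections are locally integrable, and
\begin{equation}\label{sliceD}
\int_{S^{d-1}}\int_{v^\perp}|Du_{v,z}|(\Omega_{v,z})\,dz\,dv=C_d\,|Du|(\Omega).
\end{equation}
Indeed, the inner integral is the variation of $u$ in the direction $v$ \cite[Theorem~3.103]{AFP}. If $|Du|(\Omega)$ is finite, (\ref{sliceD}) follows from the polar decomposition of $Du$. If the left-hand side is finite, then the variation is finite in $d$ independent directions, and so $|Du|(\Omega)$ is finite.

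\subsection{Proof of Theorem~\ref{thm:L1}}

By (\ref{sliceF}), (\ref{sliceD}) and Fatou's lemma, it is enough to prove (\ref{rate}) for an open set $\Omega\subseteq\re$. We may assume that $u$ is tame, since otherwise the left-hand side is infinite. Then $\nu_u$ is a Radon measure on $\re\setminus\{0\}$. Let $\rho$ be the density of its absolutely continuous part.

Fix $g\in C^1_c(\Omega)$ with $|g|\le1$, and a bounded open set $A$ that contains the support of $g$ and whose closure lies in $\Omega$. For $\mu\ne0$ we consider
\[
\varphi_\mu(x):=x-\frac{u(x)}{\mu},\qquad x\in A,
\]
so that $R\varphi_\mu=1-Ru/\mu$.

\parag{Step 1 -- The map $\varphi_\mu$ is a local expansion}

Let $\lambda\in(0,1)$. The inequality $|R\varphi_\mu|\le\lambda$ means that $Ru$ belongs to the compact set $K:=\mu\cdot[1-\lambda,1+\lambda]$, which does not contain $0$. The measure in (\ref{exp}) is therefore at most
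\[
r\iint_{\{0<y-x\le r,\ Ru(x,y)\in K\}}\frac{dx\,dy}{y-x}.
\]
The integral tends to zero as $r\to0^+$, because $\nu_u(K)<+\infty$.

\parag{Step 2 -- A lower bound for the density}

We have $\nu_{\varphi_\mu}([0,\delta])\le\nu_u(\mu\cdot[1-\delta,1])$, and $\mu\cdot[1-\delta,1]$ is an interval of length $|\mu|\delta$ with an endpoint at $\mu$. Let $G$ be either $g_+$ or $g_-$, extended by zero to $\re$. Theorem~\ref{thm:core} and the Lebesgue differentiation theorem for measures give
\begin{equation}\label{dens}
|\mu|\,\rho(\mu)\ge\int_A\Big[G\Big(x-\frac{u(x)}{\mu}\Big)-G(x)\Big]dx\qquad\text{for almost every }\mu\in\re .
\end{equation}

\parag{Step 3 -- Conclusion}

The function $G$ is Lipschitz continuous, and $u\in L^1(A)$. By dominated convergence,
\[
\lim_{|\mu|\to+\infty}\mu\int_A\Big[G\Big(x-\frac{u(x)}{\mu}\Big)-G(x)\Big]dx=-\int_AG'(x)u(x)\,dx .
\]
We use (\ref{dens}) with $G=g_+$ for positive slopes, and with $G=g_-$ for negative slopes. Adding the two estimates we find that, for almost every $\mu>0$,
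\[
\mu^2\big(\rho(\mu)+\rho(-\mu)\big)\ge-\int_\Omega g'u\,dx+o(1)\qquad\text{as }\mu\to+\infty .
\]
On the other hand,
\[
\F_{\omega\one_{[0,\Lambda]}}(u,\Omega)\ge2\int_1^\Lambda\frac{\omega(\mu)}{\mu^2}\cdot\mu^2\big(\rho(\mu)+\rho(-\mu)\big)\,d\mu .
\]
Because of (\ref{int}), the left-hand side of (\ref{rate}) is at least $-2\int_\Omega g'u\,dx$. Taking the supremum over $g$ proves (\ref{rate}).

Finally, in any dimension, if $\F_\omega(u,\Omega)$ is finite then the left-hand side of (\ref{rate}) is zero. Hence $Du=0$, and $u$ is essentially constant when $\Omega$ is connected. \qed

\subsection{Sufficiency of the growth condition in Theorem~\ref{thm:growth}}

We use the following embedding.

\begin{prop}\label{prop:embed}
Let $\sigma$ be as in Theorem~\ref{thm:growth}, and assume (b). Then every tame measurable function $u:(0,1)\to\re$ with $\F_\sigma(u,(0,1))<+\infty$ is integrable.
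\end{prop}

\begin{proof}
By symmetry it is enough to show that $u_+$ is integrable. For $i\ge1$ let $k_i$ be the value at $2^{-i}$ of the nonincreasing rearrangement of $u$. Choose measurable sets $E_1\supseteq E_2\supseteq\cdots$ with
\[
|E_i|=2^{-i},\qquad\{u>k_i\}\subseteq E_i\subseteq\{u\ge k_i\}.
\]
For $i\ge2$ set $\Delta_i:=k_i-k_{i-1}\ge0$. Since $u\le k_1+\sum_{i\ge2}\Delta_i\one_{E_{i-1}}$ almost everywhere, it suffices to prove that
\begin{equation}\label{goal}
\sum_{i\ge2}2^{-i}\Delta_i<+\infty .
\end{equation}
With the notation of Lemma~\ref{lem:lip}, set $N(\lambda):=\int_0^1g_\lambda$. Then $b(\lambda)\le2N(\lambda)$, and by Tonelli's theorem $\F_\sigma(u,(0,1))=\int_0^\infty N(\lambda)\,d\sigma(\lambda)$.

\parag{Step 1 -- Short distances}

We claim that
\begin{equation}\label{short}
\sum_{i\ge2}\min\{2^{-i},\Delta_i/\lambda\}\le3b(\lambda)\le6N(\lambda).
\end{equation}
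The indices with $2^{-i}\le b(\lambda)$ contribute at most $2b(\lambda)$. If $2^{-i}>b(\lambda)$, then $\Gamma_\lambda$ meets both $E_i$ and the complement of $E_1$, so that $k_i-k_1\le\lambda b(\lambda)$ by Lemma~\ref{lem:lip}. Hence the sum of $\Delta_i/\lambda$ over these indices is at most $b(\lambda)$, and the claim follows.

\parag{Step 2 -- Long distances}

Let $x\in E_i\setminus E_{i+1}$ with $i\ge2$. For every $y\notin E_{i-1}$ we have $u(x)-u(y)\ge\Delta_i$. One of the intervals $(x,x+1/2)$ and $(x-1/2,x)$ is contained in $(0,1)$. The function $h\mapsto h^{-1}\one_{\{h<\Delta_i/\lambda\}}$ is nonincreasing, and $|E_{i-1}|=2^{1-i}$. Therefore
\[
g_\lambda(x)\ge\int_{2^{1-i}}^{1/2}\one_{\{h<\Delta_i/\lambda\}}\frac{dh}{h}.
\]
The sets $E_i\setminus E_{i+1}$ are disjoint and have measure $2^{-i-1}$, and so
\begin{equation}\label{long}
\sum_{i\ge2}2^{-i}\int_{2^{1-i}}^{1/2}\one_{\{h<\Delta_i/\lambda\}}\frac{dh}{h}\le2N(\lambda).
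\end{equation}

\parag{Step 3 -- Conclusion}

Let $0<a\le1/4$ and $r\ge0$. Splitting $(0,1)$ at the points $a$, $2a$ and $1/2$, we see that
\[
\int_0^1\one_{\{h<r\}}\min\{a,h\}\frac{dh}{h}\le3\min\{a,r\}+a\int_{2a}^{1/2}\one_{\{h<r\}}\frac{dh}{h}.
\]
We take $a=2^{-i}$ and $r=\Delta_i/\lambda$, sum over $i$, and integrate with respect to $d\sigma(\lambda)$. Recalling (\ref{Phi}), from (\ref{short}) and (\ref{long}) we obtain
\[
\sum_{i\ge2}\Phi(\Delta_i,2^{-i})\le20\,\F_\sigma(u,(0,1))<+\infty .
\]
By (b), there are $c>0$ and $k_*\ge1$ such that $\Phi(k,1/k)\ge c$ for all $k\ge k_*$. Since $\min\{a,h\}\ge\min\{1,ka\}\cdot\min\{1/k,h\}$, it follows that
\[
\Phi(\Delta_i,2^{-i})\ge c\min\{1,2^{-i}\Delta_i\}\qquad\text{whenever }\Delta_i\ge k_* .
\]
The indices with $\Delta_i<k_*$ contribute at most $k_*$ to (\ref{goal}). Hence the series in (\ref{goal}) converges.
\end{proof}

Now assume (b). Let $\omega\in\W$ satisfy (\ref{int}) and $\omega\ge\sigma$, and let $u$ be a measurable function on a connected open set $\Omega$ with $\F_\omega(u,\Omega)<+\infty$. By (\ref{sliceF}), almost every section has finite energy. It is therefore tame, and its energy with weight $\sigma$ is finite.

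Proposition~\ref{prop:embed} applies on every bounded interval $(\alpha,\alpha+\ell)$, because the rescaling $f\mapsto f(\alpha+\ell\,\cdot)/\ell$ preserves difference quotients. So almost every section is locally integrable. By Theorem~\ref{thm:L1}, it is essentially constant on each component of its domain. Applying (\ref{sliceD}) to the bounded function $\arctan u$, we conclude that $u$ is essentially constant. This proves (a), and completes the proof of Theorem~\ref{thm:growth}. \qed

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:L1} shows that a weight satisfying (\ref{int}) can fail only on functions that are not locally integrable, and Theorem~\ref{thm:growth} determines which monotone lower bounds exclude such functions. When $\omega$ has no such lower bound, the answer may depend on the location and on the shape of its peaks. The following part of \cite[Problem~1]{I} is therefore still open.

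\begin{newopen}
Among the weights $\omega\in\W$ that satisfy (\ref{int}) and have no monotone minorant satisfying (b), characterize those for which (\ref{impl}) holds for all measurable functions.
\end{newopen}

The two constructions of Section~\ref{sec:counter} optimize different quantities. The first has the smallest possible tails, but gives no lower bound on $\omega$. The second allows the largest possible lower bounds, but does not produce functions in weak $L^1$.

\begin{newopen}
Determine the pairs $(\eta,\sigma)$ for which there is a counterexample with $|\{|u|>M\}|\le\eta(M)$ and $\omega\ge\sigma$.
\end{newopen}

\end{document}
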